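# Multi-Zone Shuttling with Provable Guarantees in Trapped-Ion Quantum Computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Quantum Charge Coupled Device (QCCD), ions are stored in a memory grid and shuttled to processing zones for their gates. The scalable compilers for this architecture are heuristic, and it has been unknown how far their schedules are from the shortest ones. This work gives a polynomial-time compilation strategy for square, fully occupied grids with up to four processing zones. For every circuit and every initial placement, its schedule is within a constant factor of the optimum. For circuits with enough parallelism, the schedule length approaches the total gate time divided by the number of zones, apart from at most two idle steps per block of gates. In contrast, the fixed qubit partition of Schoenberger and Wille can lose a factor of order $\sqrt N$ on $N$ ions. For small devices, we add a pipelined schedule with a closed-form length. Under a stated assumption on gate durations, it is 9–52% shorter than their reported Fourier transform schedules on 36 to 72 ions with three or four zones.

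## I. Introduction

Trapped ions can be moved, so any two qubits of a trapped-ion computer can be brought together for a gate. The QCCD architecture [2] uses this to separate storage from processing, and machines of this type are in operation [3]. Transport takes time, however, and the qubits decohere meanwhile. The length of the shuttling schedule is therefore a central compilation objective.

Schoenberger and Wille [1] considered a grid-type memory zone (MZ) with several external processing zones (PZs). Their compiler gives each qubit a home PZ, selects gates greedily from the dependency graph, and moves ions along cycles and paths. It was evaluated empirically. This leaves open whether the schedules are close to optimal, and whether the observed diminishing returns of additional PZs are inherent in the architecture.

This paper addresses both questions. It presents what is, to our knowledge, the first constant-factor approximation algorithm for the problem. It shows that $k$ PZs can give a speedup approaching $k$, and that no compiler with balanced, fixed home zones has a constant approximation factor. All results are derived analytically, and no experiments are reported.

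Section II fixes the model, and Section III reviews earlier work and states the main theorem. Section IV develops the shuttling primitives, which Section V combines into a compiler. Section VI compares the results with [1], and Section VII concludes.

## II. Background

### A. The Multi-Zone QCCD Architecture

We follow [1], [4] and consider square grids, as in the evaluation of [1]. The description below also fixes the details that [1] leaves to its figures and implementation.

The device is a graph whose edges are *sites*, each holding at most one ion. The MZ is an $n\times n$ grid of junctions, $n\ge3$. Neighboring junctions are joined by a *region* of $s$ sites. We write

$$N=2n(n-1)s,\qquad \Delta=2(n-1)s$$

for the number of MZ sites and the distance between opposite corners. Initially, $N$ ions fill the MZ in an arbitrary given order.

Each of $k\le4$ sides of the grid carries one PZ. A one-way *entry path* leads from one corner of that side to a Y-junction, where the PZ is attached. A one-way *exit path* leads from there to the other corner. Each path has $\ell$ sites separated by junctions. Since the two paths span the side, we assume $(n-1)/2\le\ell\le n-1$.

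A schedule obeys the following rules.

1. In one time step, an ion crosses at most one junction and a junction is crossed by at most one ion. Ions cannot pass each other. The exception is an *exchange*, in which one ion enters a PZ while a chosen ion leaves it.
2. A PZ holds at most two ions and executes one gate at a time. Single-qubit gates take one step and two-qubit gates take three. As in [1, Alg. 1], a gate may start in the step in which its last ion arrives. The PZ is then closed until the gate ends.
3. Gates that share a qubit are executed in circuit order.

The *length* of a schedule is the step in which its last gate ends, and $\mathrm{OPT}$ is the minimum length. By Rule 1, no gate starts before step $\ell+1$. Moreover, an ion that leaves a PZ needs at least $2\ell$ steps to enter any PZ again.

### B. Circuits and Blocks

A *block* is a maximal sequence of two-qubit gates on one pair of qubits that no other two-qubit gate on either qubit interrupts. Each single-qubit gate joins the block of the next two-qubit gate on its qubit, or of the previous one if there is no next. A qubit with only single-qubit gates forms a block of its own.

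The *block graph* is the directed acyclic graph (DAG) that has, for each qubit, an edge between any two consecutive blocks on that qubit. Let $B$ be the number of blocks and $D$ the largest number of blocks on a path. Let $w(b)$ be the total gate time of block $b$, with maximum $w_{\max}$ and sum $W$. Clearly,

$$\mathrm{OPT}\ge W/k.$$

Let $\mathrm{lead}(b)$ be the largest number of single-qubit gates with which $b$ begins on one qubit. These gates can run while the second ion is being loaded. We define

$$w^+(b)=w(b)+\max\{0,\,2-\mathrm{lead}(b)\},\qquad W^+=\sum_b w^+(b).$$

Then $W^+\le W+2B$ and $W^+\le2W$. If $\mathrm{lead}(b)\ge2$ for all blocks, then $W^+=W$.

Throughout, constants in asymptotic notation depend only on $s$.

## III. General Idea

Minimal schedules have been computed with SAT solvers, but only for small devices [5]. Larger grids are handled by the cycle-based heuristic of [4], its multi-zone extension [1], and a defect-tolerant variant [6]. Recent compilers for other trap geometries use reinforcement learning [7] or are generated by language models [8]; see [9] for an overview. We know of no approximation guarantee for any of these scalable methods.

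Provable results exist in different models. They include optimal Fourier transform sequences for a linear trap [10] and sorting-based reconfiguration of arrays that can physically swap ions [11].

The proposed strategy has three components:

1. *Memory zone shuttling.* Cycle rotations can permute a full subgrid in time proportional to its side length. Ions that are needed soon are kept in a small central subgrid, where reordering is cheap.
2. *Shuttling through processing zones.* Each PZ is fed from this subgrid by its own conveyor loop.
3. *Orchestration.* A linear program decides which ions stay in a PZ from one block to the next. Its value also bounds the length of every schedule from below.

**Theorem 1.** *Let $n\ge10$. For every circuit and every initial placement, a schedule can be computed in polynomial time whose length $T$ satisfies both*

$$\text{(a)}\quad T\le\bigl(2k+8s+4+O(n^{-1/3})\bigr)\,\mathrm{OPT}+O(n),$$

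$$\text{(b)}\quad T\le W^+/k+O\bigl((n+w_{\max})D\bigr).$$

*In particular, $T=O(\mathrm{OPT})$.*

Several ingredients come from other fields. Rotations have been used to emulate swaps for robots on the vertices of a full grid [12], [13]. Row–column–row routing [14] and merge-split sorting [15] are classical. The linear program adapts the "favored successor" rounding of Munier and König [16] for scheduling with communication delays. What is new is that the capacity of a PZ enforces their constraints, and that the rounded solution can be realized in a full memory without losing PZ throughput.

## IV. Shuttling

We regard every site as holding a *token*, which is an ion or a blank. As in [1], one step may shift all tokens along a cycle, or along a path that ends in a free site. Node-disjoint shifts can run together.

### A. Shuttling in the Memory Zone Grid

**Lemma 1.** *Let $P_0,P_1,P_2$ be internally disjoint paths between two junctions $x$ and $y$. Three rotations swap the tokens of $P_1$ and $P_2$ next to $y$ and restore all other tokens.*

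*Proof.* Read each path from $x$ to $y$, and write the contents as $(\alpha U\mid V\beta\mid X\gamma)$. Here $\alpha,\beta,\gamma$ are tokens and $U,V,X$ are possibly empty words. Rotating $P_0\cup P_1$, then $P_1\cup P_2$, and then $P_2\cup P_0$ gives

$$(U\beta\mid \alpha V\mid X\gamma),\qquad (U\beta\mid V\gamma\mid \alpha X),\qquad (\alpha U\mid V\gamma\mid X\beta).\qquad\square$$

**Example 1.** Two grid faces that share a region form a *domino*, which consists of three such paths. For $s=1$, the rotations are

$$(1\mid234\mid567)\to(4\mid123\mid567)\to(4\mid237\mid156)\to(1\mid237\mid564).$$

Ions 4 and 7 have changed places, although no site was free.

**Lemma 2.** *Any permutation of the tokens in an $a\times a$ subgrid, $a\ge3$, can be realized inside that subgrid in $O(a)$ steps.*

*Proof.* Two neighboring sites of a domino lie on a common cycle. We can swap their tokens by rotating them to $y$, applying Lemma 1, and rotating back. Hence any permutation of the $7s$ sites of a domino takes $O(1)$ steps. Each domino meets only $O(1)$ others. Permutations of disjoint site sets, each inside a domino, can therefore all be done in $O(1)$ steps in total. We call this a *round*.

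The *cell* of a face consists of the $2s$ sites on its top and left sides. The cells form an $(a-1)\times(a-1)$ array, and we call their sites *inner*. Adjacent cells lie in a common domino. A line of $r$ equally long lists is sorted by $r$ rounds of odd–even merge-split operations on neighboring lists [15]. Thus all rows of cells, or all columns, can be permuted arbitrarily in $O(a)$ steps.

To permute all inner tokens, form the bipartite multigraph with one edge per token, from its current row to its destination row. This graph is regular of degree $2s(a-1)$, so it splits into that many perfect matchings. Assign $2s$ matchings to each column. Move every token within its row to its assigned column. Each column now holds exactly $2s$ tokens for each destination row, so one column phase and one row phase finish the permutation.

The remaining sites form the bottom and right *rim*. Pair each rim site with the opposite site of its face. These partners are distinct inner sites, and any set of pairs can be swapped in one round.

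Suppose that $t$ rim tokens are destined for the rim. There are at least as many inner sites as rim sites, so at least $t$ inner tokens are destined for inner sites. Move $t$ of them to the partners of those rim tokens, and swap. Every token destined for the rim is now inner. Move each to the partner of its destination, and swap all pairs. A last permutation of the inner sites completes the task. $\square$

### B. Shuttling through Linear Processing Zones

A *run* is a sequence of blocks in which every block after the first shares one qubit with its predecessor and has one qubit that is new to the sequence. After its first block, a run needs only one exchange per block.

Fix an integer $g$ with $3\le g\le(n-1)/3$, and let $A=\lfloor g^2/4\rfloor$. The *hub* is the central $a\times a$ subgrid, where $a\in\{3g,3g+1\}$ has the parity of $n$. A *batch* is a set of qubit-disjoint runs with at most $A$ blocks in total, each run assigned to a PZ. The *load* of a PZ is the sum of $w^+$ over its blocks.

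**Lemma 3.** *Suppose that all ions are in the MZ and that the ions of a batch are in the hub. If the largest load is $L$, the batch can be executed in*

$$L+2\Delta+4\ell+O(g)$$

*steps. Afterwards, all ions are in the MZ and the hub contains the same ions as before.*

*Proof.* **Belts.** Give the junctions coordinates $(x,y)\in\{0,\dots,n-1\}^2$, with the top side at $y=0$, and put $u=(n-a)/2$. Suppose the top PZ needs $r\le2A$ ions. Its *belt* is the following path between the two top corners:

1. Follow the top side to $x=u+g$, and descend to $y=u$.
2. Wind through $2j$ consecutive columns, alternately down and up between $y=u$ and $y=u+g-1$.
3. Ascend to the top side, and follow it to the other corner.

The winding part lies in the hub and has $(2jg-1)s$ sites. Choose the least $j\ge1$ for which this number is at least $r$. Then $2j\le g$, because $g(g-1)-1\ge g^2/2\ge r$. The winding part has at most $r+2gs$ sites. The rest of the belt has at most $(n-1+2u)s\le\Delta$ sites.

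Off the top side, the belt stays within $u+g\le x\le n-1-u-g$ and $y<u+g$. The other belts are constructed in the same way after rotating the grid by multiples of $90^\circ$. Consequently, belts of opposite sides are disjoint, and belts of adjacent sides share only a corner.

Apply Lemma 2 to the hub. In $O(g)$ steps, this places the ions of each PZ on consecutive sites of its winding part, so that they will arrive in the order of their use.

**Advances.** The *loop* of a PZ consists of its belt, its entry path, the two places in the PZ, and all exit sites except the first. The first exit site serves as a buffer. The loop has $c\le r+\Delta+2\ell+O(g)$ positions. An *advance* starting in step $t$ moves every token forward by one position, in three parts:

1. In step $t$, the token on the last entry site enters the PZ, and the older token in the PZ moves to the buffer.
2. In step $t+1$, that token moves from the buffer to the second exit site.
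3. All other tokens outside the PZ shift forward in step $t$ or $t+1$. The top and bottom PZs use the even one of these steps, and the left and right PZs use the odd one.

Each target site is vacated no later than it is entered. Since $\ell\ge2$, only the third part uses grid junctions, and the parity rule prevents conflicts at the corners. Each PZ may therefore start advances independently of the others, provided its own advances are at least two steps apart.

**Gates.** Each PZ performs exactly $c$ advances. An advance that brings in a token outside the batch is given two steps.

A run begins by loading the ion that attains $\mathrm{lead}(b)$ for its first block $b$. For two steps, the PZ executes the leading gates of this ion, and idles if there are fewer than two. The second ion, if there is one, is then loaded and the block is finished. This takes $w^+(b)$ steps in total.

Each later block of the run starts with one advance, in which the ion that is no longer needed leaves. A two-qubit gate takes three steps, so advances are always at least two steps apart. The PZ finishes within $L+2(c-r)$ steps.

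**Restoration.** If the older token always left, $c$ advances would return every token to its starting position. We deviate from this only when both tokens in the PZ belong to the batch. The net effect is thus a permutation of the batch ions among their sites in the hub. $\square$

## V. Orchestrating Multi-Zone Shuttling

Every batch costs one trip around the loops, so the circuit should be divided into few batches. The next two subsections show how to do this at a cost that any schedule must pay up to a constant factor.

### A. Circuit Partitioning

Two edges of the block graph are *siblings* if they enter the same block or leave the same block. A set $F$ of edges is an *admissible cut* if it contains at least one edge of every sibling pair. The *level* of a block is the largest number of cut edges on a path that ends in it.

We obtain a cut from the following linear program:

$$
\begin{aligned}
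\text{minimize}\quad&\Lambda\\
\text{subject to}\quad&y_{b'}\ge y_b+x_e&&\text{for every edge }e=(b,b'),\\
&x_e+x_{e'}\ge1&&\text{for all siblings }e,e',\\
&x_e\ge0,\quad 0\le y_b\le\Lambda.
\end{aligned}
$$

**Lemma 4.** *For an optimal solution, $F=\{e:x_e\ge1/2\}$ is an admissible cut with at most $\mathrm{OPT}/\ell$ levels.*

*Proof.* The sibling constraints make $F$ admissible. The values $x_e$ sum to at most $\Lambda$ along any path, so there are at most $2\Lambda+1$ levels. It remains to show that $\mathrm{OPT}\ge\ell(2\Lambda+1)$.

Take an optimal schedule. Mark an edge $(b,b')$ if its ion leaves the PZ between the last two-qubit gate of $b$ and the first two-qubit gate of $b'$. We claim that the marked edges form an admissible cut.

Suppose that both edges entering a block on qubits $p,q$ are unmarked. The preceding two-qubit gates on $p$ and on $q$ then run in the same PZ, and each of the two ions stays there after its gate. By the maximality of blocks, neither gate acts on the pair $\{p,q\}$. During the later of the two gates, the PZ therefore holds $p$, $q$, and a third ion. This violates Rule 2. For two edges leaving a block, the same argument applies to the earlier of the two subsequent two-qubit gates.

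Let $h$ be the largest number of marked edges on a path. The indicator vector of the marked edges and their levels form a feasible solution, so $\Lambda\le h$. No gate starts before step $\ell+1$, and each marked edge on a path adds at least $2\ell$ steps. Hence $\mathrm{OPT}\ge\ell+2\ell h\ge\ell(2\Lambda+1)$. $\square$

### B. DAG-Based Gate Selection

**Lemma 5.** *For any admissible cut, the blocks of one level form qubit-disjoint runs. Executing the levels in increasing order, with each run in its own order, respects all dependencies.*

*Proof.* Levels never decrease along an edge, and they increase along a cut edge. So all edges within a level are uncut. By admissibility, each block has at most one such incoming edge and one such outgoing edge. These edges therefore divide the level into disjoint paths.

If two blocks of the level share a qubit, all blocks between them on that qubit lie in the same level. The occurrences of a qubit in the level are thus consecutive on a single path. Two consecutive blocks cannot share both qubits, since they would then be joined by two uncut siblings. Hence the paths are qubit-disjoint runs. Every edge either follows a run or leads to a higher level. $\square$

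**Example 2.** Consider blocks on the pairs $(1,2)$, $(2,3)$, $(1,3)$, in this order. Cutting only the edge of qubit 1 is admissible. The first two blocks form a run at level 0, and the third has level 1.

For a GHZ chain, the block graph is a path and has no siblings. The whole chain is one run, whereas its front layers would give $N-1$ levels.

### C. Orchestration Algorithm

> **Algorithm 1**
>
> **Input:** circuit, initial placement, admissible cut $F$, parameter $g$.
>
> 1. List the blocks of each level run by run. Split each list into batches of $A$ blocks, the last possibly smaller. A run that is split continues as a new run.
> 2. Order the batches by level, and group consecutive batches greedily into *epochs* of at most $2A$ blocks.
> 3. For each epoch:
>    - Move its ions into the hub by applying Lemma 2 to the whole MZ.
>    - For each of its batches, assign the runs one by one to the least loaded PZ, and execute the batch by Lemma 3.

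An epoch involves at most $4A\le g^2$ ions, so they fit into the hub. By Lemma 3, they are back in the hub after every batch. By Lemma 5, the schedule is valid.

If there are $K$ levels, there are at most $K+B/A$ batches. Every epoch except the last has more than $A$ blocks, so there are at most $1+B/A$ epochs. With $L_i$ denoting the largest load in batch $i$, we obtain

$$T\le\sum_iL_i+K\bigl(2\Delta+4\ell+O(g)\bigr)+O\bigl(n(1+B/A)\bigr).\tag{1}$$

*Proof of Theorem 1.* We run Algorithm 1 twice and keep the shorter schedule. The linear program and all constructions take polynomial time.

(a) Use the cut of Lemma 4 and $g=\min\{\lceil n^{2/3}\rceil,\lfloor(n-1)/3\rfloor\}$. The three terms of (1) are bounded as follows.

- The first is at most $W^+\le2W\le2k\,\mathrm{OPT}$.
- The second is at most $(8s+4+O(n^{-1/3}))\,\mathrm{OPT}$, because $K\le\mathrm{OPT}/\ell$ and $\Delta\le4s\ell$.
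- The third is $O(n)+O(n^{-1/3})\,\mathrm{OPT}$, because $A=\Theta(n^{4/3})$ and $B\le W\le4\,\mathrm{OPT}$.

Since $\mathrm{OPT}>\ell\ge(n-1)/2$, this also gives $T=O(\mathrm{OPT})$.

(b) Cut all edges and use $g=\lfloor(n-1)/3\rfloor$. Then $K=D$, and every run is a single block. In each batch, the most loaded PZ had the least load when it received its last block. As in list scheduling [17], $L_i$ therefore exceeds the average load by at most $w_{\max}+2$.

Now $A=\Theta(N)$ and $B\le ND$, so $B/A=O(D)$ and there are $O(D)$ batches. Substituting into (1) proves the claim. $\square$

### D. Pipelining on Small Devices

The hidden constants in Theorem 1 are large. On small grids, it is better to fetch ions one at a time while gates are running, and to pass each fetched ion through all PZs.

Call a layout *chained* if, for each $p<k$, the exit path of PZ $p$ ends at the corner where the entry path of PZ $p+1$ begins. This holds for one PZ. It also holds for three or four PZs whose paths are oriented the same way around the grid.

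Divide time into *beats* of at least $\Delta+1$ steps. Exchanges take place only in the first step of a beat, and gates may use the whole beat.

**Lemma 6.** *In a chained layout, the following can be arranged simultaneously. An ion that leaves PZ $p<k$ in beat $t$ enters PZ $p+1$ in beat $t+1$. An ion that leaves PZ $k$ returns to the MZ within the same beat. Any one ion that is in the MZ at the end of beat $t$ can be made to enter PZ 1 in beat $t+2$.*

*Proof.* An ion that leaves a PZ in step 1 of a beat reaches the last exit site in step $\ell$.

In step $\ell+1$, the ions from PZs $1,\dots,k-1$ cross their corners into the next entry paths. The ion fetched for PZ 1 crosses its corner at the same time. These corners are distinct. All these ions reach the last entry sites by step $2\ell\le\Delta$.

In step $\ell+2\le\Delta+1$, the ion from PZ $k$ enters the MZ by a shift along a shortest path to a free site. A free site exists because this ion is outside the MZ.

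The grid is then unused until step $\ell+1$ of the next beat, which leaves at least $\Delta-1$ steps. Every MZ site is at most $\Delta-1$ moves from a site at the entry corner of PZ 1. The grid is 2-connected, so any two neighboring sites lie on a cycle, and each move of the chosen ion takes one rotation. The ion therefore arrives in time. $\square$

A circuit has the *QFT pattern* if it has the form

$$H_1,C_{12},\dots,C_{1N},\ H_2,C_{23},\dots,C_{2N},\ \dots,\ H_N.$$

Here the *units* $H_i$ and $C_{ij}$ are arbitrary, possibly empty, gate sequences on the indicated qubits. The quantum Fourier transform has this form once its final swaps are removed by relabeling, as in [4]. A *chain* consists of units on $(1,2),(2,3),\dots,(N-1,N)$, in this order.

The schedule below keeps one ion in each PZ while its partners stream past. This resembles the common-ion ordering for linear traps [10] and the nearest-neighbor Fourier transform [18].

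**Theorem 2.** *Consider a chained layout with $n\ge3$ and any initial placement. Let every unit take at most $w$ steps, and put $\beta=\max\{w,\Delta+1\}$.*

*(a) With $R=\lceil N/k\rceil$, the QFT pattern can be executed in $\beta Z$ steps, where*

$$Z=\sum_{r=0}^{R-2}\max\{N-rk,\,3k+1\}+3\bigl(N-(R-1)k\bigr).$$

*(b) With one PZ, a chain can be executed in $3(\Delta+1)+(N-1)\beta$ steps.*

*Proof.* (a) Use beats of length $\beta$. Starting in beat 3, feed PZ 1 with segments $r=0,\dots,R-1$, at one entry per beat. Segment $r$ consists of the ions $rk+1,\dots,N$, padded with empty entries to length $S_r=\max\{N-rk,3k+1\}$.

Each PZ keeps the first entry of every segment it receives as its *pivot*. If the pivot is ion $i$, the PZ executes $H_i$ in the beat of its arrival. It executes $C_{ij}$ whenever an ion $j>i$ of that segment arrives. Every entry other than the pivot leaves one beat after it arrived. The pivot leaves one beat after the last entry of its segment has left.

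Thus there is one exchange per beat, and the PZ holds at most two ions. It outputs each segment with the first entry moved to the end. Position $j$ of the output leaves two beats after position $j$ of the input arrived. By Lemma 6, it enters the next PZ one beat later.

It follows that the pivot of PZ $p$ in segment $r$ is ion $rk+p$, if that ion exists. This pivot meets the ions $rk+p+1,\dots,N$ in order. Each ion also meets the smaller pivots in order before it becomes a pivot itself. All dependencies are therefore respected.

Ion $(r+1)k+j$ leaves PZ $k$ in position $j$. This is $3k-1$ beats after position $j$ of segment $r$ entered PZ 1. The ion is needed at PZ 1 again $S_r\ge3k+1$ beats after that entry, so Lemma 6 supplies it in time.

Finally, let $M=N-(R-1)k$. The last unit $H_N$ runs in PZ $M$ during beat $3+\sum_{r\le R-2}S_r+3(M-1)=Z$.

(b) Let ion $i$ enter in beat $i+2$ and replace ion $i-2$. The first three beats contain no gates and have length $\Delta+1$. Each further beat executes one unit. $\square$

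## VI. Analytical Evaluation

### A. Impact of a Fixed Qubit Partition

In [1, Sec. V], repeated bisection gives each qubit a home PZ, and every single-qubit gate is executed at the home of its qubit. The next theorem applies to any compiler that keeps this rule, whatever its routing and gate selection.

**Theorem 3.** *Let $k\ge2$ and $n\ge10$. There is a circuit on $N$ qubits for which Theorem 1 gives $T=O(N^2)$, whereas every schedule with fixed homes and at most $N/2$ qubits per home has length at least $\ell N^2/2=\Omega(N^{5/2})$.*

*Proof.* The number $N$ is even. By Walecki's construction [19], the Hamiltonian paths

$$P_i=(i,\ i+1,\ i-1,\ i+2,\ i-2,\ \dots,\ i+N/2)\pmod N,\qquad0\le i<N/2,$$

partition the edges of the complete graph on the qubits. Concatenate them into a sequence $q_1,\dots,q_{N^2/2}$. With generic angles, take the circuit

$$R_X(q_1),\ R_{ZZ}(q_1,q_2),\ R_X(q_2),\ R_{ZZ}(q_2,q_3),\ \dots,\ R_X(q_{N^2/2}).$$

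Consecutive gates share a qubit and do not commute, so they must run in this order.

If $q_t$ and $q_{t+1}$ have different homes, some ion must change PZ between two consecutive gates from $R_X(q_t)$ to $R_X(q_{t+1})$. This takes at least $2\ell$ steps. At least $N^2/4$ pairs of qubits have different homes, and every pair occurs in the sequence. This proves the lower bound.

For the upper bound, note that the paths have distinct edges. Also, the link $\{i+N/2,\,i+1\}$ is neither the last edge of $P_i$ nor the first edge of $P_{i+1}$. Each $R_{ZZ}$ gate thus lies in its own block.

Cut all edges of the block graph except those between consecutive blocks of the same $P_i$. This cut is admissible. Every cut edge leads to a later path or link, so there are fewer than $N$ levels. Equation (1) with $g=\lfloor(n-1)/3\rfloor$ gives $\mathrm{OPT}=O(N^2)$. Theorem 1 then gives $T=O(N^2)$. $\square$

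### B. Performance Across QCCD Layouts

Table I evaluates Theorem 2 for the six grids of [1, Table I], taking the layouts to be chained. That paper reports gate totals but not the durations of individual units. The comparison is therefore conditional on the following values of $w$.

- **GHZ.** All six circuits have exactly $20(N-1)$ gates. We assume 20 gates per unit, one of them a two-qubit gate. This gives $w=22$.
- **QFT.** The single-PZ schedules of [1] take at most 20.3 steps per qubit pair, shuttling included. This bounds the mean duration of a unit. We assume that no unit exceeds $w=21$. To show the sensitivity to this assumption, we also list the largest $w$, denoted $w^*$, for which our bound is below the reported value.

**Table I.** Mean lengths reported in [1] and worst-case bounds from Theorem 2. The smaller value is in bold.

| $n,s$ | $N$ | GHZ, 1 PZ: [1] | Thm. 2 | QFT, 3 PZs: [1] | Thm. 2 | $w^*$ | QFT, 4 PZs: [1] | Thm. 2 | $w^*$ |
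|---|---|---|---|---|---|---|---|---|---|
| 3, 1 | 12 | 277.4 | **257** | **626.8** | 861 | 15 | **520.6** | 798 | 13 |
| 4, 1 | 24 | 603.2 | **527** | 2538.6 | **2499** | 21 | **2028.2** | 2058 | 20 |
| 3, 3 | 36 | 890.6 | **809** | 7052.8 | **5145** | 28 | 6514.8 | **4074** | 33 |
| 5, 1 | 40 | 1023.2 | **885** | 7059.4 | **6258** | 23 | 5842.3 | **4914** | 24 |
| 3, 5 | 60 | 1580.2 | **1361** | 22292.6 | **13461** | 34 | 21705.7 | **10374** | 43 |
| 4, 3 | 72 | 1854.2 | **1619** | 21033.2 | **19131** | 23 | 18591.1 | **14658** | 26 |

**Example 3.** For $N=60$ and $k=4$, we have $\Delta=20$, $\beta=21$, and

$$Z=(60+56+\dots+16)+13+13+12=494.$$

The schedule takes at most $21\cdot494=10374$ steps.

Under these assumptions, the QFT bounds for $N\ge36$ are 9–52% below the reported means. The GHZ bounds are 7–14% below them and within 7% of the lower bound $W$. For the QFT, the pipeline is about even with [1] at $N=24$. It loses at $N=12$, where filling and draining it is too costly. We make no numerical claim for the other entries of [1, Table I] or for later versions of that tool.

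### C. Impact of Multiple Processing Zones

Consider any family of circuits for which $W/D$ grows faster than $n+w_{\max}$. Theorem 1(b) gives

$$W/k\le\mathrm{OPT}\le T\le(1+o(1))\,W^+/k.$$

If every block opens with two single-qubit gates on one of its qubits, then $W^+=W$ and the schedule is asymptotically optimal. In any case, the asymptotic ratio is at most $1+2B/W$. This equals 1.1 for blocks that average 20 steps.

The condition holds for the full QFT and for circuits made of full layers of two-qubit gates, provided their blocks have bounded duration. There $W/D=\Theta(N)$, and the $o(1)$ term is $O(N^{-1/2})$.

When $W^+=W$, four PZs thus reduce the length by a fraction tending to 75%, even relative to the best single-PZ schedule. The reductions reported for the QFT in [1] reach about 60%. On large grids, neither the shared corners nor the full memory prevents a speedup proportional to $k$.

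## VII. Conclusions

Multi-zone shuttling on a fully occupied square grid can be approximated within a constant factor in polynomial time. On sufficiently parallel circuits, the PZs can be kept busy almost all the time. Fixed home zones can be worse by a factor of order $\sqrt N$, so the gain over the strategy of [1] is unbounded in the worst case.

The results have three main limits. Theorem 1 concerns scaling, and its lower-order terms are too large for present devices. Its part (a) compares against schedules that preserve the gate order on each qubit, although the lower bound $W/k$ and Theorem 3 also hold when commuting gates may be reordered. The numerical gains on small devices cover two circuit patterns and depend on the stated layout and unit durations. Smaller constants, a guarantee under commutation, and layouts with many PZs remain open.

## References

[1] D. Schoenberger and R. Wille, "Orchestrating multi-zone shuttling in trapped-ion quantum computers," *IEEE QCE*, 2025. arXiv:2505.07928.

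[2] D. Kielpinski, C. Monroe, and D. J. Wineland, "Architecture for a large-scale ion-trap quantum computer," *Nature* 417, 2002.

[3] S. A. Moses et al., "A race-track trapped-ion quantum processor," *Phys. Rev. X* 13, 2023.

[4] D. Schoenberger, S. Hillmich, M. Brandl, and R. Wille, "Shuttling for scalable trapped-ion quantum computers," *IEEE TCAD*. arXiv:2402.14065.

[5] D. Schoenberger, S. Hillmich, M. Brandl, and R. Wille, "Using Boolean satisfiability for exact shuttling in trapped-ion quantum computers," arXiv:2311.03454.

[6] D. Schoenberger and R. Wille, "Robust shuttling compilation for trapped-ion quantum computers," *IEEE QSW*, 2026.

[7] M. Schier et al., "Reinforcement learning for ion shuttling on trapped-ion quantum computers," arXiv:2605.22463.

[8] F. Kreppel, R. Salkhordeh, F. Schmidt-Kaler, and A. Brinkmann, "Efficient LLM-generated shuttling compilers for complex trapped-ion architectures," arXiv:2607.24714.

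[9] L. Schmid et al., "From QCCD trapped-ion hardware to quantum compilers: Capabilities, architectures, and compilation," arXiv:2610.36965.

[10] J. Durandau et al., "Automated generation of shuttling sequences for a linear segmented ion trap quantum computer," *Quantum* 7, 1175, 2023. See also arXiv:2603.05464.

[11] M. Malinowski, D. T. C. Allcock, and C. J. Ballance, "How to wire a 1000-qubit trapped-ion quantum computer," *PRX Quantum* 4, 2023.

[12] J. Yu, "Constant factor time optimal multi-robot routing on high-dimensional grids," *Robotics: Science and Systems*, 2018.

[13] E. D. Demaine, S. P. Fekete, P. Keldenich, H. Meijer, and C. Scheffer, "Coordinated motion planning: Reconfiguring a swarm of labeled robots with bounded stretch," *SIAM J. Comput.* 48, 2019.

[14] N. Alon, F. R. K. Chung, and R. L. Graham, "Routing permutations on graphs via matchings," *SIAM J. Discrete Math.* 7, 1994.

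[15] G. Baudet and D. Stevenson, "Optimal sorting algorithms for parallel computers," *IEEE Trans. Comput.* C-27, 1978.

[16] A. Munier and J.-C. König, "A heuristic for a scheduling problem with communication delays," *Oper. Res.* 45, 1997.

[17] R. L. Graham, "Bounds for certain multiprocessing anomalies," *Bell Syst. Tech. J.* 45, 1966.

[18] A. G. Fowler, S. J. Devitt, and L. C. L. Hollenberg, "Implementation of Shor's algorithm on a linear nearest neighbour qubit array," *Quantum Inf. Comput.* 4, 2004.

[19] B. Alspach, "The wonderful Walecki construction," *Bull. Inst. Combin. Appl.* 52, 2008.
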